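# Long-lived spin domains on the repulsive branch of a Feshbach-coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Feshbach resonance makes fermions repel by placing a molecular level below them. The level that could drive a Stoner ferromagnet therefore also opens a decay channel. Whether ferromagnetism can outlast pairing has so far been judged from experimental signatures and approximate theories. Here we prove that it can. We study a three-dimensional continuum gas with equal masses and no bare repulsion, coupled over a finite range to bosonic molecules of binding energy $E_b\gg E_F$. Its ground state is molecular. Yet, if the induced repulsion and its range exceed fixed thresholds, two oppositely polarized Fermi seas remain immiscible. The number of mixed atoms stays bounded by a constant times the area of the domain wall for times up to $(\hbar/E_F)\sqrt{E_b/E_F}$, uniformly in the system size. Within this window, an arbitrarily weak field step keeps the left-right magnetization of a large sample saturated. The zero-range limit is not covered.

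---

In Stoner's theory, itinerant fermions polarize when the repulsion between opposite spins costs more than the kinetic energy needed to avoid it [1]. Quantum Monte Carlo calculations support this picture for a homogeneous gas [2,3]. They take the repulsion as given and leave out the molecular states that produce it in atomic gases.

These states change the problem. The repulsive gas is an excited branch of a Hamiltonian with a paired ground state, so its ferromagnetism is a question about time evolution. For contact interactions, ladder calculations find that pairing grows faster than magnetism after a quench [4], and quench experiments observed rapid molecule formation instead of domains [5].

Valtolina *et al.* [6] started instead from separated spin domains. Above a critical repulsion they observed a temporary arrest of spin diffusion, which they described with a phenomenological model. Later experiments resolved the competition with pairing in time [7], found heterogeneous atom-pair states [8], and measured recombination in a uniform gas [9]. Theoretical treatments exclude the molecular states or approximate the dynamics [10,11]. Two earlier ideas are closest to ours: a positive effective range can slow pairing [12], and recombination occurs only where the spins overlap [13]. Rigorous prethermalization theorems give exponentially or almost exponentially long lifetimes [14,15]. However, they concern lattice systems with bounded local terms, and their errors on extensive quantities scale with the volume. We know of no proof of a metastable ferromagnet on the repulsive branch of a continuum gas.

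In this work we give such a proof for the exact dynamics of a two-channel model. A single coupling generates both the repulsion and the decay. We bound the growth of the molecular population in terms of the number of mixed atoms, and the number of mixed atoms in terms of the energy that pairing has released. Together the two bounds give a lifetime that diverges with the binding energy, at fixed repulsion.

We consider atoms of spin $\sigma=\uparrow,\downarrow$ in a periodic box of side $L$. We set $\hbar=2m=E_F=1$, where $E_F$ is the Fermi energy inside a polarized domain. A bosonic field $b_\xi$, with $\xi=(x,y)$, annihilates a closed-channel molecule whose constituents are at $x$ and $y$. The Hamiltonian is of the two-channel type [16]:

$$
H=K+Z+H_m-\delta N_m+\sqrt\delta\int d\xi\,\big(b_\xi^\dagger A_\xi+A_\xi^\dagger b_\xi\big),
\qquad
A_\xi=v(x-y)\,\tilde\psi_\downarrow(y)\tilde\psi_\uparrow(x). \tag{1}
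$$

Its ingredients are as follows.

- $K$ is the kinetic energy of the atoms, and $Z$ is their energy in optional external potentials $z_\sigma(x)\ge0$.
- $H_m$ is the second quantization of $h=-\Delta_x-\Delta_y+U(x-y)$, where $U\ge0$ is the closed-channel potential. The closed channel is lowered by $\delta=E_b/E_F$, and $N_m$ counts the molecules.
- The coupling profile $v$ is real, smooth and zero beyond a range $R$.
- The fields $\tilde\psi_\sigma(x)=\int f(x'-x)\psi_\sigma(x')\,dx'$ carry an ultraviolet cutoff, as in Ref. [17]. The function $f\ge0$ is smooth, has unit integral, and vanishes beyond a radius $r_0$.

With $N_a$ the number of unbound atoms, the total $N=N_a+2N_m$ is conserved. Below, $C$ and $c$ denote positive constants independent of $L$, $\delta$, $N$ and the state (see Methods).

**Ferromagnetism of the repulsive branch**

The equilibrium state of Eq. (1) is far from magnetic.

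**Proposition 1.** *For equal total populations of the two spins, every ground state has energy at most $-(\delta/2-C)N$ and satisfies $\langle N_a\rangle\le CN/\delta$.*

Any state without molecules has non-negative energy, and so lies at least $\delta/2-C$ per atom above the ground state. To exhibit the repulsion, set $\varepsilon=\delta^{-1/2}$ and $B_\xi=b_\xi-\varepsilon A_\xi$. Completing the square gives the exact identity

$$
H=K+Z+H_m+W-\delta\int d\xi\,B_\xi^\dagger B_\xi,
\qquad W=\int d\xi\,A_\xi^\dagger A_\xi. \tag{2}
$$

Here $W$ is a repulsive potential $v^2$ between opposite spins, independent of $\delta$. The repulsive branch consists of states in which the dressed molecules $B$ are nearly absent. We assume that

$$
v(x)^2\ge V_*\ \text{ for }|x|\le R_*,\qquad r_0\le r_*, \tag{3}
$$

where $V_*$, $R_*$ and $r_*$ are pure numbers fixed in Section S.1.

Fix any distance $r$, and let $\mathcal N_r$ be the number of unbound atoms that have an atom of opposite spin within $r$. We call these atoms *mixed*. In a paramagnet most atoms are mixed once $r$ exceeds a few interparticle spacings. Let $p=L^{-3}\sum_k(1-k^2)_+$ be the pressure of the polarized ideal gas.

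**Proposition 2.** *Under condition (3),*

$$
K-N_a+pL^3+W\ \ge\ c\,\mathcal N_r. \tag{4}
$$

The left side vanishes on a fully polarized Fermi sea. Thus every mixed atom costs a finite energy, with no error term proportional to the volume. The proof uses the Berezin–Li–Yau argument [18]. The idea that an interface costs kinetic energy goes back to the proof of segregation in the Falicov–Kimball model [19].

**Lifetime of the spin domains**

Proposition 2 alone does not protect a domain wall. Each molecule that forms releases an energy of about $\delta$, enough to mix a number of atoms of order $\delta$, and these can pair in turn. Our main result shows that this feedback is slow.

**Theorem.** *Assume condition (3) and let $\delta\ge C$. Take any pure or mixed initial state without molecules, with finite excess energy*

$$
\mathcal E=\big\langle K+Z+W-N_a+pL^3\big\rangle_0 .
$$

*Under the evolution generated by Eq. (1), for all $t\ge0$,*

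$$
\langle\mathcal N_r\rangle_t+\langle Z\rangle_t+\delta\,\langle N_m\rangle_t\ \le\ C\,\mathcal E\,e^{Ct/\sqrt\delta}. \tag{5}
$$

The proof is in Sections S.2–S.4. It dresses the molecular field in the spirit of Schrieffer and Wolff [20]. It then applies a Grönwall estimate to a count of unwanted particles, a strategy familiar from derivations of mean-field dynamics [21].

Consider now the preparation used in Ref. [6]: two polarized Fermi seas at temperature $T\le1$, separated by a thin empty layer. The domains may have any shape. If the layer has volume $\mathcal A$, which is proportional to the wall area, then $\mathcal E\le C(\mathcal A+T^2L^3)$ (see Methods). Equation (5) gives

$$
\langle\mathcal N_r\rangle_t+\delta\langle N_m\rangle_t\le C\,(\mathcal A+T^2L^3)
\qquad\text{for }0\le t\le\sqrt\delta. \tag{6}
$$

At $T=0$, the number of mixed atoms per unit of initial wall area is therefore bounded throughout a window that can be made arbitrarily long. Ballistic interpenetration would make it grow as $t$, and diffusion as $\sqrt t$. A droplet of radius $\varrho$ contains of order $\varrho^3$ atoms but produces at most $C\varrho^2$ mixed ones, even when $\sqrt\delta$ far exceeds its diffusion time. At positive temperature, the mixed fraction in the bulk remains $O(T^2)$.

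**Magnetization plateau**

Equation (6) forbids mixing but allows the domains to move. To control the observable of Ref. [6], we place the $\uparrow$ sea in the left half of the box and the $\downarrow$ sea in the right half. We pin them with a field step, which raises the energy of an atom in the wrong half by $\lambda\in(0,1]$. Let $N_{\rm wrong}$ count these atoms. The left-right magnetization is

$$
\Delta M(t)=\frac{\langle N_a-2N_{\rm wrong}\rangle_t}{\langle N\rangle}.
$$

The theorem yields

$$
\Delta M(t)\ \ge\ 1-\frac C\lambda\Big(\frac1L+T^2\Big)
\qquad\text{for }0\le t\le\sqrt\delta. \tag{7}
$$

At $T=0$ the magnetization stays saturated whenever $\lambda\gg1/L$. The field can thus vanish as the system grows, whereas a paramagnet would sustain only a magnetization of order $\lambda$ in equilibrium.

In conclusion, we have shown that repulsion induced by a molecular level can sustain ferromagnetic domains for arbitrarily many Fermi times, although the ground state is paired. The immiscibility window inferred in Ref. [6] thereby becomes a theorem in a model that retains the decay processes.

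The result does not settle the case of $^6$Li. The thresholds in Eq. (3) have not been evaluated, and our proof needs a range well above the interparticle spacing. For contact interactions $E_b\sim E_F$ at the Stoner point, so there is no conflict with Refs. [4,5]. Our interaction conserves the spin projection but, unlike a contact interaction, not the total spin. Finally, $\sqrt\delta$ is only a lower bound on the lifetime, and we do not prove that domains form spontaneously from a paramagnet.

## METHODS

**Conventions**

Distances are measured on the torus. The side $L$ is a sufficiently large multiple of a fixed length $\ell$, chosen in Section S.1. The potentials $z_\sigma$ are smooth, and they and their first two derivatives are bounded by 1. The potential $U\ge0$ is smooth and equals a fixed function for $|x-y|\le R$. Beyond that range it is arbitrary and may rise above $\delta$, closing the channel. Constants may depend on $f$, $v$, $r$ and the fixed part of $U$.

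We write $a_\sigma(u)$ for the annihilator of an orbital $u$, and $n_\sigma(u)=a_\sigma^\dagger(u)a_\sigma(u)$. The Pauli principle gives $\|a_\sigma(u)\|\le\|u\|_2$. At fixed $N$ and $L$ the coupling in Eq. (1) is bounded, so $H$ is self-adjoint on the domain of $K+H_m$.

**Molecular ground state**

To prove Proposition 1, place $N/2$ molecules in one smooth orbital that is uniform in the centre of mass and supported in $|x-y|<R$. This state has energy at most $(C-\delta)N/2$.

For a lower bound, use $\tilde\psi_\downarrow^\dagger\tilde\psi_\downarrow\le\|f\|_2^2$ and $\int\tilde\psi_\uparrow^\dagger\tilde\psi_\uparrow\le N_a$, which give $W\le CN_a$. By the Cauchy–Schwarz inequality,

$$
\langle H\rangle\ge-\delta\langle N_m\rangle-2\sqrt{\delta\langle N_m\rangle\langle W\rangle}
\ge-\frac{\delta N}2+\frac\delta4\langle N_a\rangle-CN .
$$

Comparing the two bounds proves the claim. ∎

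**Energy of the initial domains**

Choose smooth profiles $0\le\vartheta_\sigma\le1$ with $|\nabla\vartheta_\sigma|\le1$ and supports more than $R+2r_0$ apart. Let $\vartheta_\uparrow^2+\vartheta_\downarrow^2=1$ outside a set of volume $\mathcal A$, and let $z_\sigma\vartheta_\sigma=0$. Take the quasi-free state with one-body density matrices $\vartheta_\sigma\,n_T(-\Delta)\,\vartheta_\sigma$, where $n_T$ is the Fermi function at chemical potential 1.

Then $\langle W\rangle=\langle Z\rangle=0$. For a normalized plane wave $u_k$ we have $\|\nabla(\vartheta u_k)\|^2=L^{-3}\int(k^2\vartheta^2+|\nabla\vartheta|^2)$. Hence

$$
\mathcal E=pL^3+\sum_\sigma\int\big[(e_T-p)\vartheta_\sigma^2+\rho_T|\nabla\vartheta_\sigma|^2\big]
\le(p+\rho_T)\mathcal A+e_TL^3 .
$$

Here $\rho_T\le C$ is the density of the ideal gas, and

$$
e_T=L^{-3}\sum_k\frac{|k^2-1|}{1+e^{|k^2-1|/T}} .
$$

This vanishes at $T=0$. For $0<T\le1$ it is a Riemann sum, bounded by $CT^2$ once $L$ is large enough (depending on $T$). Equation (6) follows.

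**Pinned domains**

For two half-box domains, $\mathcal A\le CL^2$ and $\langle N\rangle\ge cL^3$. Let $z_\sigma=\lambda$ in the wrong half, falling smoothly to zero within the empty layer. Then $Z\ge\lambda N_{\rm wrong}$. Since $1-\Delta M=2\langle N_m+N_{\rm wrong}\rangle/\langle N\rangle$, Eq. (5) implies Eq. (7).

## SUPPLEMENTARY INFORMATION

### S.1 Energy cost of mixing

We prove Proposition 2. All terms in Eq. (4) conserve both atom numbers and act trivially on the molecules. We may therefore work with an atomic wavefunction $\Psi$ at fixed atom numbers. If one species is absent, then $\mathcal N_r=0$ and $K-N_a\ge-pL^3$, so we assume both are present.

We shall fix $\ell$, $r_1$, $\Omega$, $r_*$ and $V_*$ in this order. Constants in this section are numerical or depend only on parameters already fixed. Only the last step depends on $r$.

**Cells and wall sites**

Divide the box into cubes $\Lambda_w$ of side $\ell\ge6$, centred at lattice sites $w$. Let $N_{w\sigma}$ count the $\sigma$ atoms in $\Lambda_w$, and let $E_{w\sigma}$ project on $N_{w\sigma}\ge1$. Let $K_{w\sigma}$ be the form $\sum_i\int\mathbf 1(x_i\in\Lambda_w)|\nabla_i\Psi|^2$, summed over $\sigma$ atoms.

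These three operators are diagonal in the occupation numbers of the Neumann modes of the cube. Only finitely many modes lie below a given energy $a$, so the Pauli principle gives

$$
aN_{w\sigma}\le K_{w\sigma}+C(a,\ell)\,E_{w\sigma}. \tag{S.1}
$$

Let $d_\sigma(x)$ be the distance from $x$ to the nearest $\sigma$ atom. The function $\phi=(d_\downarrow-d_\uparrow)/\ell$ has Lipschitz constant at most $2/\ell$ in $x$. Call $w$ a *wall site* if $|\phi(w)|\le2$, and let $n_{\rm wall}$ be the number of wall sites. Let $I_\varrho$ be the number of sites with atoms of both species within distance $\varrho$. Then

$$
I_\varrho\le C(1+\varrho)^3\,n_{\rm wall}. \tag{S.2}
$$

Indeed, for a site counted by $I_\varrho$, follow the path from a nearby $\uparrow$ atom, through the site, to a nearby $\downarrow$ atom. The function $\phi$ vanishes somewhere on it. The lattice site closest to that zero is a wall site within distance $\varrho+\ell$ of the original one.

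With $\bar\sigma$ the spin opposite to $\sigma$, define

$$
g_{w\sigma}=e^{-d_{\bar\sigma}(w)/\ell},\qquad \Theta=\sum_{w,\sigma}g_{w\sigma}K_{w\sigma}.
$$

The two factors in each term act on different species.

**Assigning the cells to the two spins**

Give each site an independent label $s_w\in\{+1,0,-1\}$, identifying $+1$ with $\uparrow$ and $-1$ with $\downarrow$. The probabilities depend on the atomic positions:

$$
\pi_w(s)=q_w\,e^{s\phi(w)},\qquad q_w=\frac1{1+2\cosh\phi(w)} .
$$

For a labelling $\omega=(s_w)$, put $\chi_\omega=\prod_w\pi_w(s_w)^{1/2}$. These functions are Lipschitz, symmetric within each species, and satisfy $\sum_\omega\chi_\omega^2=1$.

The variance of $s_w$ is $(2\cosh\phi(w)+4)\,q_w^2\le2q_w$. The gradient with respect to all atomic positions obeys $|\nabla\phi(w)|^2=2/\ell^2$ almost everywhere. Cross terms between sites vanish because $\sum_s\nabla\pi_w(s)=0$. Hence

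$$
\sum_\omega|\nabla\chi_\omega|^2=\frac14\sum_w{\rm Var}(s_w)\,|\nabla\phi(w)|^2\le\ell^{-2}\sum_wq_w. \tag{S.3}
$$

We shall use the localization identity [22]

$$
|\nabla\Psi|^2=\sum_\omega|\nabla(\chi_\omega\Psi)|^2-\sum_\omega|\nabla\chi_\omega|^2|\Psi|^2. \tag{S.4}
$$

**Kinetic energy at fixed labels**

Define

$$
\zeta_w(x)=\frac{e^{-3|x-w|/\ell}}{\sum_{w'}e^{-3|x-w'|/\ell}} .
$$

The denominator lies between two positive numerical constants. Moreover $\sum_w\zeta_w=1$, $\int\zeta_w=\ell^3$ and $|\nabla\zeta_w|\le6\zeta_w/\ell$. For fixed $\omega$, set

$$
\theta_\sigma^2=\sum_{w:\,s_w=\sigma}\zeta_w,\qquad \eta_\sigma^2=1-\theta_\sigma^2 .
$$

Dropping the spin index, $|\nabla\theta^2|=|\nabla\eta^2|\le(6/\ell)\min(\theta^2,\eta^2)$. Thus both $|\nabla\theta|$ and $|\nabla\eta|$ are at most $3\eta/\ell$.

Apply the one-body version of Eq. (S.4) to $\theta^2+\eta^2=1$, and use $|\nabla(\eta u)|^2\ge\frac12\eta^2|\nabla u|^2-|\nabla\eta|^2|u|^2$. Since $27/\ell^2<1$,

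$$
\langle u,(-\Delta-1)u\rangle\ge\langle\theta u,(-\Delta-1)\theta u\rangle+\int\eta^2\big(\tfrac12|\nabla u|^2-2|u|^2\big).
$$

By the Pauli principle, the second quantization of the first term is at least $-{\rm Tr}\,\theta(1+\Delta)_+\theta=-p\int\theta^2$. In the second term, $\eta^2$ varies by at most a numerical factor over each cube, so Eq. (S.1) applies cube by cube. Finally, $\int(\theta_\uparrow^2+\theta_\downarrow^2)=L^3-\ell^3\,\#\{w:s_w=0\}$. We obtain

$$
K-N_a+pL^3\ge p\ell^3\,\#\{w:s_w=0\}+\sum_{w,\sigma}\eta_\sigma^2(w)\big(cK_{w\sigma}-C_\ell E_{w\sigma}\big), \tag{S.5}
$$

where $c$ is numerical and $C_\ell$ depends on $\ell$.

**Summing over the labels**

Apply Eq. (S.5) to $\chi_\omega\Psi$ and sum over $\omega$. The weights average to

$$
\mu_\sigma(w)=\sum_\omega\chi_\omega^2\,\eta_\sigma^2(w)=\sum_{w'}\zeta_{w'}(w)\,[1-\pi_{w'}(\sigma)] .
$$

From the explicit probabilities,

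$$
\tfrac13\min\big(1,e^{-\sigma\phi(w)}\big)\le1-\pi_w(\sigma)\le2e^{-\sigma\phi(w)} .
$$

Keeping only $w'=w$ gives $\mu_\sigma(w)\ge c\,g_{w\sigma}$. Since $\zeta$ decays at rate $3/\ell$, faster than $e^{-\sigma\phi}$ can grow, we also have $\mu_\sigma(w)\le Ce^{-\sigma\phi(w)}$. When $E_{w\sigma}=1$ we have $d_\sigma(w)\le\ell$, and so $\mu_\sigma(w)\le Cg_{w\sigma}$.

For the kinetic term, $\eta\le1$ implies

$$
\sum_\omega\eta_\sigma^2(w)|\nabla_i(\chi_\omega\Psi)|^2\ge\tfrac12\mu_\sigma(w)|\nabla_i\Psi|^2-\sum_\omega|\nabla_i\chi_\omega|^2|\Psi|^2 .
$$

Together with Eqs. (S.3) and (S.4), this gives

$$
K-N_a+pL^3\ge(p\ell^3-C\ell^{-2})\sum_wq_w+c\,\Theta-C_\ell\sum_{w,\sigma}g_{w\sigma}E_{w\sigma}, \tag{S.6}
$$

with numerical $c$ and $C$. As $L\to\infty$, $p\to1/(15\pi^2)$. Fix $\ell$ so that the bracket is at least 9 for large $L$. Wall sites have $q_w>1/9$, so the first term is at least $n_{\rm wall}$.

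Split the last sum according to the value of $d_{\bar\sigma}(w)$. For any $r_1\ge\ell$,

$$
\sum_{w,\sigma}g_{w\sigma}E_{w\sigma}\le2I_{r_1}+2\sum_{j\ge0}e^{-(r_1+j)/\ell}\,I_{r_1+j+1}.
$$

By Eq. (S.2), we can fix $r_1$ so large that the series contributes at most $n_{\rm wall}/2$ to Eq. (S.6).

Let $\sum'$ run over pairs of sites with $|w-w'|\le2r_1+2\ell$. Each site counted by $I_{r_1}$ gives such a pair of oppositely occupied cubes, and each pair arises from a bounded number of sites. Therefore

$$
K-N_a+pL^3\ge\tfrac12n_{\rm wall}+c\,\Theta-C\,{\sum}'E_{w\uparrow}E_{w'\downarrow}. \tag{S.7}
$$

**Role of the repulsion**

It remains to absorb the last term. Let $e_{w1},\dots,e_{wn}$ be the normalized Neumann modes of $\Lambda_w$ with energy at most $\Omega$, extended by zero. Let $F_{w\sigma}$ project on at least one of them being occupied by spin $\sigma$. Then $0\le E_{w\sigma}-F_{w\sigma}\le K_{w\sigma}/\Omega$, and so

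$$
E_{w\uparrow}E_{w'\downarrow}\le F_{w\uparrow}F_{w'\downarrow}+\Omega^{-1}\big(K_{w\uparrow}E_{w'\downarrow}+E_{w\uparrow}K_{w'\downarrow}\big).
$$

For the pairs in $\sum'$ we have $E_{w'\downarrow}\le Cg_{w\uparrow}$ and $E_{w\uparrow}\le Cg_{w'\downarrow}$. Fix $\Omega$ so that the kinetic terms consume at most half of $c\,\Theta$ in Eq. (S.7).

Next use $F_{w\sigma}\le\sum_jn_\sigma(e_{wj})$. For one of these modes $e$, let $\tilde e=f*e$, so that $\|\tilde e\|_2\le1$. Translations are continuous in $L^2$ and the number of modes is fixed. Hence

$$
\kappa=\max_j\|e_{wj}-f*e_{wj}\|_2\to0\quad\text{as }r_0\to0,
$$

uniformly in the shape of $f$. Since $a_\sigma(\tilde e)=\int\bar e\,\tilde\psi_\sigma$, the Cauchy–Schwarz inequality gives

$$
n_\sigma(\tilde e)\le\tilde n_{w\sigma}:=\int_{\Lambda_w}\tilde\psi_\sigma^\dagger\tilde\psi_\sigma .
$$

Let $\hat E_{w\sigma}$ project on the presence of a $\sigma$ atom within $2\ell$ of $w$. For $r_0\le\ell$, both $n_\sigma(e)$ and $n_\sigma(\tilde e)$ are at most $\hat E_{w\sigma}$, and $n_\sigma(e)\le2n_\sigma(\tilde e)+2\kappa^2\hat E_{w\sigma}$. Positive operators belonging to different species commute, so these inequalities may be multiplied. For a mode $e$ of $\Lambda_w$ and a mode $e'$ of $\Lambda_{w'}$,

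$$
n_\uparrow(e)\,n_\downarrow(e')\le4\,\tilde n_{w\uparrow}\tilde n_{w'\downarrow}+6\kappa^2\hat E_{w\uparrow}\hat E_{w'\downarrow}.
$$

Set $R_*=2r_1+4\ell$. Condition (3) gives $\sum'\tilde n_{w\uparrow}\tilde n_{w'\downarrow}\le W/V_*$, and Eq. (S.2) gives $\sum'\hat E_{w\uparrow}\hat E_{w'\downarrow}\le Cn_{\rm wall}$. The remaining negative term in Eq. (S.7) is thus bounded in size by $C'(\kappa^2n_{\rm wall}+W/V_*)$. Choose $r_*\le\ell$ so that $C'\kappa^2\le1/4$, and set $V_*=C'$. Then

$$
K-N_a+pL^3+W\ge\tfrac14n_{\rm wall}+c\,\Theta. \tag{S.8}
$$

Finally, by Eqs. (S.1) and (S.2),

$$
\mathcal N_r\le\sum_{w,\sigma}N_{w\sigma}\,\mathbf 1\big(d_{\bar\sigma}(w)\le r+\ell\big)
\le e^{1+r/\ell}\,\Theta+C\,I_{r+\ell}\le C(\Theta+n_{\rm wall}).
$$

This proves Proposition 2. ∎

### S.2 Equation of motion of the dressed molecules

The Hamiltonian and all observables in Eq. (5) commute with $N$, and Eq. (5) is linear in the initial state. It therefore suffices to treat pure states of fixed $N$. Since $\mathcal N_r$ increases with $r$, we may also assume $r\ge R+2r_0$.

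For a family of operators $O=(O_\xi)$, write

$$
\|O\|_t^2=\int d\xi\,\|O_\xi\Psi(t)\|^2 .
$$

In particular, $\|b\|_t^2=\langle N_m\rangle_t$. The operator $h$ acts on a family through the variable $\xi$. Put $K'=K+Z$ and

$$
\Gamma_{\xi\xi'}=[A_\xi,A_{\xi'}^\dagger],\qquad(\Gamma O)_\xi=\int d\xi'\,\Gamma_{\xi\xi'}O_{\xi'} .
$$

Note that $\Gamma_{\xi\xi'}^\dagger=\Gamma_{\xi'\xi}$. The $A_\xi$ commute with one another, so

$$
[b,H]=hb-\delta B,\qquad[A,H]=[A,K']+\sqrt\delta\,\Gamma b .
$$

Substituting $b=B+\varepsilon A$ gives

$$
[B,H]=\mathcal LB+\varepsilon S,\qquad\mathcal L=h-\Gamma-\delta,\qquad S=(h-\Gamma)A-[A,K']. \tag{S.9}
$$

The source $S$ contains only atomic fields. We remove it with one further dressing,

$$
D=B-\varepsilon^3S .
$$

Since $\delta\varepsilon^3=\varepsilon$, Eq. (S.9) becomes $[D,H]=\mathcal LD+\mathcal R$, where

$$
\mathcal R_\xi=\varepsilon^3\big((h-\Gamma)S-[S,K']\big)_\xi
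-\varepsilon^2\int d\xi'\,\Big([S_\xi,A_{\xi'}^\dagger]\,b_{\xi'}+b_{\xi'}^\dagger\,[S_\xi,A_{\xi'}]\Big). \tag{S.10}
$$

Regard $D$ and $\mathcal R$ as maps from the $N$-atom space to square-integrable functions of $\xi$ with values in the $(N-2)$-atom space. At fixed $N$ and $L$ both maps are bounded. All kernels are smooth, so the identity $DH=(H+\mathcal L)D+\mathcal R$ holds on the domain of $H$.

The operator $H+\mathcal L$ is self-adjoint, being a bounded symmetric perturbation of $K+H_m+h$. It therefore generates a unitary group, and Duhamel's formula yields

$$
\|D\|_t\le\|D\|_0+\int_0^t\|\mathcal R\|_s\,ds. \tag{S.11}
$$

The terms $\delta$ and $\Gamma$, which are not small, have dropped out of this bound.

### S.3 Local estimates

We show that

$$
\|A\|_t+\|S\|_t\le C\langle\mathcal N_r\rangle_t^{1/2},\qquad
\|\mathcal R\|_t\le C\varepsilon^2\langle\mathcal N_r+N_m\rangle_t^{1/2}. \tag{S.12}
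$$

We use three elementary facts:

1. Commuting with $K'$ replaces the orbital $u$ in $a_\sigma(u)$ or $a^\dagger_\sigma(u)$ by $\pm(-\Delta+z_\sigma)u$, without enlarging its support.
2. Acting with $h$ differentiates $v$ and the orbitals with respect to their centres, or multiplies by $U$ within the range of $v$.
3. Even products of fermion operators with disjoint supports commute.

Consider the operators

$$
A_\xi,\quad S_\xi,\quad((h-\Gamma)S)_\xi,\quad[S_\xi,K'],\quad X_{\xi\xi'}:=[S_\xi,A_{\xi'}],\quad[S_\xi,A_{\xi'}^\dagger]. \tag{S.13}
$$

By the facts above, each is a finite sum of integrals, over regions of bounded volume, of products of creation and annihilation operators. The orbitals have bounded $L^2$ norms and lie within a bounded distance of $x$. Each operator in Eq. (S.13) therefore has norm at most $C$. It vanishes unless $|x-y|\le R$. Those that depend on $\xi'$ also vanish unless $\xi'$ lies in the set

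$$
\Xi_x=\{\xi':|x'-x|\le C,\ |x'-y'|\le R\},
$$

which has bounded volume.

In the first five operators, every product ends on the right with a pair $a_\downarrow(u')a_\uparrow(u)$. The orbitals $u$ and $u'$ are supported within $r_0$ of two points at most $R$ apart. This holds for $A$, and it is preserved by $h$, by left multiplication with $\Gamma$, and by commutation with $K'$. For $X$ it follows from

$$
X_{\xi\xi'}=-\int d\xi''\,[\Gamma_{\xi\xi''},A_{\xi'}]\,A_{\xi''},
$$

because the other terms of $S$ contain only annihilators and commute with $A$.

Let $J_x$ project on configurations with a mixed atom within a sufficiently large fixed distance of $x$. A pair of the above form annihilates the range of $1-J_x$. Hence each of the first five operators satisfies $\|O\Psi\|\le C\|J_x\Psi\|$. Since $\int dx\,J_x\le C\mathcal N_r$, this proves the first bound in Eq. (S.12) and controls the $\varepsilon^3$ term of Eq. (S.10).

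For the term containing $b$, the Cauchy–Schwarz inequality gives

$$
\Big\|\int d\xi'\,[S_\xi,A_{\xi'}^\dagger]\,b_{\xi'}\Psi\Big\|^2\le C\int_{\Xi_x}d\xi'\,\|b_{\xi'}\Psi\|^2 .
$$

For the term containing $b^\dagger$, normal ordering gives

$$
\begin{aligned}
\Big\|\int d\xi'\,b_{\xi'}^\dagger X_{\xi\xi'}\Psi\Big\|^2
&=\int d\xi'\,\|X_{\xi\xi'}\Psi\|^2+\iint d\xi'\,d\xi''\,\big\langle X_{\xi\xi'}b_{\xi''}\Psi,\;X_{\xi\xi''}b_{\xi'}\Psi\big\rangle\\
&\le C\|J_x\Psi\|^2+C\int_{\Xi_x}d\xi'\,\|b_{\xi'}\Psi\|^2 .
\end{aligned}
$$

Integrating both estimates over $\xi$, with $|x-y|\le R$, completes Eq. (S.12). Only the first moment of the molecule number appears, so no bound on the local molecular density is needed.

### S.4 Proof of the theorem

The expectation of $H-N+pL^3$ is conserved. Initially there are no molecules, so it equals $\mathcal E-\langle W\rangle_0\le\mathcal E$. Insert Eq. (2), use Proposition 2, and drop $H_m\ge0$:

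$$
c\langle\mathcal N_r\rangle_t+\langle Z\rangle_t\le\mathcal E+2\|b\|_t^2+\delta\|B\|_t^2. \tag{S.14}
$$

Set $Y(t)=\sqrt\delta\,\|D\|_t$. Since $B=D+\varepsilon^3S$ and $b=B+\varepsilon A$, Eq. (S.12) gives

$$
\delta\|B\|_t^2\le2Y^2+C\varepsilon^4\langle\mathcal N_r\rangle_t,\qquad
\delta\|b\|_t^2\le2Y^2+C\langle\mathcal N_r\rangle_t. \tag{S.15}
$$

The right side of Eq. (S.14) is therefore at most $\mathcal E+CY^2+C\varepsilon^2\langle\mathcal N_r\rangle_t$. For $\delta$ above a fixed constant, the last term is absorbed on the left. Using Eq. (S.15) once more,

$$
\langle\mathcal N_r+Z+\delta N_m\rangle_t\le C\big(\mathcal E+Y(t)^2\big). \tag{S.16}
$$

At $t=0$ we have $b\Psi=0$. Equation (S.12) and Proposition 2 then give $Y(0)\le C\langle\mathcal N_r\rangle_0^{1/2}\le C\sqrt{\mathcal E}$. Multiplying Eq. (S.11) by $\sqrt\delta$ and inserting Eqs. (S.12) and (S.16), we find

$$
Y(t)\le C\sqrt{\mathcal E}+\frac C{\sqrt\delta}\int_0^t\big(\sqrt{\mathcal E}+Y(s)\big)\,ds .
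$$

Grönwall's inequality yields $Y(t)\le C\sqrt{\mathcal E}\,e^{Ct/\sqrt\delta}$. Substitution into Eq. (S.16) proves Eq. (5). ∎

## References

1. E. C. Stoner, Phil. Mag. **15**, 1018 (1933).
2. S. Pilati, G. Bertaina, S. Giorgini and M. Troyer, Phys. Rev. Lett. **105**, 030405 (2010).
3. S.-Y. Chang, M. Randeria and N. Trivedi, Proc. Natl. Acad. Sci. USA **108**, 51 (2011).
4. D. Pekker *et al.*, Phys. Rev. Lett. **106**, 050402 (2011).
5. C. Sanner *et al.*, Phys. Rev. Lett. **108**, 240404 (2012).
6. G. Valtolina *et al.*, Nature Phys. **13**, 704 (2017); arXiv:1605.07850.
7. A. Amico *et al.*, Phys. Rev. Lett. **121**, 253602 (2018).
8. F. Scazza *et al.*, Phys. Rev. A **101**, 013603 (2020).
9. Y. Ji *et al.*, Phys. Rev. Lett. **129**, 203402 (2022).
10. L. He, X.-J. Liu, X.-G. Huang and H. Hu, Phys. Rev. A **93**, 063629 (2016).
11. P. T. Grochowski, T. Karpiuk, M. Brewczyk and K. Rzążewski, Phys. Rev. Lett. **119**, 215303 (2017).
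12. C. W. von Keyserlingk and G. J. Conduit, *Itinerant ferromagnetism with finite ranged interactions*, arXiv:1301.6036.
13. I. Zintchenko, L. Wang and M. Troyer, *Ferromagnetism of the repulsive atomic Fermi gas: three-body recombination and domain formation*, arXiv:1308.1961.
14. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
15. M. Gallone, *On exponentially long prethermalization timescales in isolated quantum systems*, arXiv:2604.13781.
16. V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).
17. M. Gebert, B. Nachtergaele, J. Reschke and R. Sims, Ann. Henri Poincaré **21**, 3609 (2020).
18. F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
19. J. K. Freericks, E. H. Lieb and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).
20. J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).
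21. P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
22. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
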